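\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\radon}{\mathcal R}
\newcommand{\inv}{\mathcal I}
\newcommand{\bil}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\aabs}[1]{\left\| #1 \right\|}
\newcommand{\WF}{\operatorname{WF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}
\title[Broken ray tomography in the disk and the ball]{Uniqueness and non-uniqueness for broken ray tomography in the disk and the ball}
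\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a nonempty open subset of the boundary of a Euclidean ball. Is a function determined by its integrals over the billiard trajectories that join points of $E$? This is known for functions quasianalytic in the angular variable. We show that in the disk the answer is in general negative: if $E$ is an arc, smooth functions are determined if and only if the length of $E$ is at least~$\pi$. For longer arcs uniqueness holds in $L^2$. In dimension three and higher, continuous functions are determined for every~$E$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a round container with mirrored walls is filled with an absorbing medium, and that light can enter and leave only through a window. The loss of intensity of a beam gives the integral of the absorption coefficient along a billiard trajectory. We study how large the window must be for these integrals to identify the medium.

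Let $B^n\subset\R^n$ be the open unit ball, let $D=B^2$, and let $E\subset\partial B^n$ be a nonempty open set, the \emph{set of tomography}. A \emph{broken ray} is a finite billiard trajectory in $\bar B^n$ with both ends in $E$. The \emph{broken ray transform} of a function is the collection of its integrals over all broken rays.

Ilmavirta~\cite[Theorem~3 and Corollary~4]{disk} proved that for any $E$ and any $n\geq2$ the transform is injective on functions that are uniformly quasianalytic in the angular variable and have Dini--Lipschitz angular derivatives. He asked whether continuity is enough. Hubenthal~\cite{hubenthal} posed the problem for $L^2(D)$ and an arc $E$, and de~Hoop and Ilmavirta~\cite{dHI}, who extended the quasianalytic result to spherically symmetric manifolds, posed it for smooth functions in the disk. To our knowledge the quasianalytic theorem has remained the best injectivity result in the ball; see the survey~\cite{survey}.

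More is known for other reflectors. Flat ones can be removed by unfolding~\cite{hubenthal,reflection}, and energy estimates apply to convex obstacles~\cite{eskin,IS}. For convex domains there are boundary determination results~\cite{boundary}. The difficulty in the disk is that the mirror focuses. Singularities at conjugate points can cancel, as shown by Monard, Stefanov, and Uhlmann~\cite{MSU} for geodesics and by Zhang~\cite{zhang} for broken rays. This alone does not decide injectivity. One reason for interest in the question is its link to the Calder\'on problem with partial data~\cite{KS}.

We give the following answers in the disk.

\begin{theorem}
\label{thm:short}
If $E\subset\partial D$ is contained in an arc of length less than $\pi$, then the functions in $C^\infty(\bar D)$ with vanishing broken ray transform form an infinite dimensional space.
\end{theorem}

\begin{theorem}
\label{thm:long}
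Suppose that $E$ and one rotated copy of $E$ together cover $\partial D$. If $f\in L^2(D)$ integrates to zero over almost every broken ray with at most one reflection, then $f=0$.
\end{theorem}

\begin{theorem}
\label{thm:half}
If $E$ is an open half circle, then the broken ray transform is injective on $C^\infty(\bar D)$.
\end{theorem}

An arc longer than $\pi$ satisfies the assumption of theorem~\ref{thm:long}, so we obtain the exact threshold for arcs.

\begin{corollary}
\label{cor:arc}
Let $E\subset\partial D$ be an open arc of length $L$. The broken ray transform is injective on $C^\infty(\bar D)$ if and only if $L\geq\pi$. On $C(\bar D)$ and on $L^2(D)$ it is injective for $L>\pi$ and not injective for $L<\pi$.
\end{corollary}

Theorem~\ref{thm:short} also shows that the angular regularity assumed in~\cite{disk} cannot be relaxed to any non-quasianalytic Denjoy--Carleman class.

\begin{corollary}
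\label{cor:qa}
Let $E$ be as in theorem~\ref{thm:short}, and let $(M_j)$ be a positive logarithmically convex sequence with $\sum_j M_j/M_{j+1}<\infty$. There is a nonzero $f\in C^\infty(\bar D)$ with vanishing broken ray transform and $|\partial_\theta^jf|\leq C^{j+1}M_j$ for all $j$.
\end{corollary}

In higher dimensions the size of the window does not matter.

\begin{theorem}
\label{thm:ball}
Let $n\geq3$ and let $E\subset\partial B^n$ be any nonempty open set. If $f\in C(\bar B^n\setminus\{0\})$ integrates to zero over all broken rays that avoid the origin, then $f$ is homogeneous of degree $-2$. In particular, the broken ray transform is injective on $C(\bar B^n)$.
\end{theorem}

The homogeneous exceptions do occur. If $g$ is an odd continuous function on the sphere that vanishes on $E$, then $g(x/\abs x)\abs x^{-2}$ satisfies the hypothesis; see~\eqref{eq:homog} below.

For arcs, the case we leave open is the exact half circle with functions of finite smoothness. We also do not classify all disconnected sets $E\subset\partial D$, and we do not claim that our counterexamples vanish near the reflector.

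Section~\ref{sec:prel} sets up coordinates on chords, and sections~\ref{sec:int} and~\ref{sec:tools} collect the known results we use. Theorem~\ref{thm:short} and corollary~\ref{cor:qa} are proved in section~\ref{sec:short}. Theorems~\ref{thm:long}, \ref{thm:half}, and~\ref{thm:ball} are proved in sections~\ref{sec:long}, \ref{sec:half}, and~\ref{sec:ball}. The last four sections are independent of each other.

\section{Preliminaries}
\label{sec:prel}

\subsection{Conventions}

We identify $\R^2$ with $\C$ and points of $\partial D$ with angles, and we write $K=\partial D\setminus E$. Functions on the ball are extended by zero. Real and imaginary parts decouple, so we take $f$ real in uniqueness proofs and allow complex values in the counterexample. Reflections on $E$ are permitted, since such a ray is a concatenation of shorter ones.

\subsection{Formalism for chords and reflections}

For $x,y\in\R$ put $\beta=(y-x)/2$, $\phi=(x+y)/2$, and
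\begin{equation}
\radon f(x,y)=2\sin\beta\int_0^1f\big((1-s)e^{ix}+se^{iy}\big)\der s.
\end{equation}
For $0\leq y-x\leq2\pi$ this is the integral of $f$ over the chord from $e^{ix}$ to $e^{iy}$. A broken ray has vertices $\theta_j=\theta_0+j\alpha$, $0\leq j\leq N$, with $0<\alpha<2\pi$, and the integral of $f$ over it is $\sum_{j<N}\radon f(\theta_j,\theta_{j+1})$.

The function $\radon f$ is antisymmetric. It is also \emph{antiperiodic}: it changes sign when $2\pi$ is added to either variable. An antiperiodic function has a Fourier series
\begin{equation}
G(x,y)=\sum_{p,q\in\Z+\frac12}\hat G(p,q)e^{i(px+qy)}.
\end{equation}
Its support and wave front set are taken on the torus $(\R/2\pi\Z)^2$. Reversal of a chord and reflection at its endpoint $y$ are the maps
\begin{equation}
\tau(x,y)=(y,x),\qquad\sigma(x,y)=(2y-x,y).
\end{equation}
They act on covectors $p\,\der x+q\,\der y$, and on frequencies, by $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(-p,q+2p)$. We write $G^a=G-G\circ\tau$.

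A point $z\in\bar D$ lies on the chord $(x,y)$ exactly when
\begin{equation}
\Psi_z(x,y)=\cos\beta-\Re(ze^{-i\phi})
\end{equation}
vanishes. In that case $z=e^{i\phi}(\cos\beta+it\sin\beta)$ with $\abs t\leq1$, and
\begin{equation}
\der\Psi_z=\tfrac12\sin\beta\,\big((1-t)\der x-(1+t)\der y\big).
\end{equation}
We define the \emph{focus} of a nonzero covector $(x,y;p,q)$ to be
\begin{equation}
\frac{\abs pe^{ix}+\abs qe^{iy}}{\abs p+\abs q}.
\end{equation}
Thus, when $\sin\beta\neq0$, the conormals of the pencil of chords through $z$ have focus~$z$.

Successive reflections carry a covector along a trajectory $(\theta_j)$ to the covectors
\begin{equation}
\label{eq:xi}
\xi_j=w_j\,\der\theta_{j+1}-w_{j+1}\,\der\theta_j,
\end{equation}
where $(w_j)$ is an arithmetic progression. If $w_jw_{j+1}\geq0$, the focus of $\xi_j$ has the parameter
\begin{equation}
\label{eq:tj}
t_j=\frac{w_j-w_{j+1}}{w_j+w_{j+1}}
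\end{equation}
on the chord $(\theta_j,\theta_{j+1})$. This is the mirror equation of geometric optics.

\section{Integral transforms}
\label{sec:int}

The Zernike polynomials $Z_{mn}$, $m,n\geq0$, have the generating function
\begin{equation}
\label{eq:gen}
\sum_{m,n}Z_{mn}(z)a^mb^n=(1-az-b\bar z+ab)^{-1}.
\end{equation}
They form an orthogonal basis of $L^2(D)$, with $\aabs{Z_{mn}}_{L^2}^2=\pi/(m+n+1)$ and $\abs{Z_{mn}}\leq1$ on $\bar D$. Cormack's formula~\cite{cormack} for their line integrals reads
\begin{equation}
\label{eq:zernike}
\radon Z_{mn}=\frac{\big(e^{i(m+\frac12)y-i(n+\frac12)x}\big)^a}{i(m+n+1)}.
\end{equation}
Let $\Pi$ be the projection to the frequencies with $pq<0$. The next lemma is the classical range description and inversion formula in our coordinates.

\begin{lemma}
\label{lma:range}
The operator $\radon$ is bounded and injective from $L^2(D)$ to $L^2$, and $\Pi\radon=\radon$. There is a continuous linear map $\inv$ from smooth antiperiodic functions to $C^\infty(\bar D)$ such that $\radon\inv G=(\Pi G)^a$ and
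\begin{equation}
\label{eq:inv}
\inv G(z)=\frac1{4\pi^2}\,\mathrm{p.v.}\iint_{[0,2\pi]^2}\frac{(\partial_y-\partial_x)G}{\Psi_z}\,\der x\,\der y,\qquad z\in D.
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from~\eqref{eq:zernike}. Set
\begin{equation}
\inv G=\sum_{m,n}i(m+n+1)\,\widehat{G^a}(-n-\tfrac12,m+\tfrac12)\,Z_{mn}.
\end{equation}
By Markov's inequality each $C^l$ norm of $Z_{mn}$ grows polynomially in $m+n$, so the series converges in $C^\infty(\bar D)$. By~\eqref{eq:zernike}, $\radon\inv G=(\Pi G)^a$.

Insert the factor $\varrho^{m+n}$ with $\varrho<1$. By~\eqref{eq:gen} the sum becomes the mean over the torus of $(\partial_y-\partial_x)G^a$ divided by $e^{i\beta}+\varrho^2e^{-i\beta}-2\varrho\Re(ze^{-i\phi})$. As $\varrho\to1$, the kernel tends to $\frac12(\Psi_z+i0\sin\beta)^{-1}$. The sum of this kernel and its pullback by $\tau$ is $\mathrm{p.v.}\,\Psi_z^{-1}$, which gives~\eqref{eq:inv}.
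\end{proof}

We write $f_k(r)$, $k\in\Z$, for the angular Fourier coefficients of a planar function~$f$. The $k$th Fourier coefficient of its integrals over lines at distance $s$ from the origin, with respect to the normal direction, is
\begin{equation}
\A_kf_k(s)=2\int_s^1\frac{T_{\abs k}(s/r)f_k(r)}{\sqrt{1-s^2/r^2}}\,\der r,
\end{equation}
where $T_{\abs k}$ is the Chebyshev polynomial~\cite{cormack,disk}. A homogeneous Abel equation
\begin{equation}
\label{eq:abel}
\int_{s_0}^s\kappa(s,r)\abs{s-r}^{-1/2}a(r)\,\der r=0
\end{equation}
on an interval with endpoint $s_0$ has only the solution $a=0$, provided that $\kappa$ is Lipschitz and nonzero on the diagonal~\cite[Section~2]{dHI}. In particular, $\A_ka=0$ on $(s_1,1)$ implies $a=0$ there.

We also use Helgason's support theorem~\cite{helgason}. A compactly supported integrable function whose integrals vanish over all lines missing a compact convex set is zero outside that set.

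\section{Tools from complex and microlocal analysis}
\label{sec:tools}

Let $\Omega$ be a proper subdomain of the Riemann sphere $\hat\C$ and let $A\subset\Omega$ be open and nonempty. The relative extremal function $h_{A,\Omega}$ is the largest subharmonic function on $\Omega$ that is at most $1$ everywhere and at most $0$ on $A$. The following is a special case of the classical cross theorem of Siciak and Zahariuta; see~\cite{JP}.

\begin{lemma}
\label{lma:cross}
Every holomorphic function on $(A_1\times\Omega_2)\cup(\Omega_1\times A_2)$ has a unique holomorphic extension to
$\{(z,w)\in\Omega_1\times\Omega_2:h_{A_1,\Omega_1}(z)+h_{A_2,\Omega_2}(w)<1\}$.
\end{lemma}

We denote the analytic wave front set by $\WF_A$. Its use for uniqueness in integral geometry goes back to Boman and Quinto~\cite{BQ}. If $x$ lies on a line $\ell\subset\R^n$ and $0\neq\xi\perp\ell$, then $(x,\xi)$ defines a covector $\zeta$ at $\ell$ on the manifold of lines. Its value on a variation of $\ell$ is $\xi\cdot\dot x$, where $\dot x$ is the velocity of a point that starts at $x$ and stays on the moving line. It is conormal to the family of lines through~$x$.

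\begin{lemma}
\label{lma:micro}
The following hold for real-valued distributions.
\begin{enumerate}
\item Let $f$ have compact support in $\R^n$ and X-ray transform $\Phi$. Then $\WF_A(\Phi)$ consists exactly of the covectors defined by the elements of $\WF_A(f)$.
\item If $v$ vanishes on one side of a smooth hypersurface near $x$, and the conormal at $x$ is not in $\WF_A(v)$, then $v=0$ near $x$. If all of $\WF_A(v)$ annihilates a smooth vector field, then the support of $v$ is invariant under its flow.
\item If a differential operator $P$ with analytic coefficients is elliptic at $\zeta$ and $\zeta\notin\WF_A(Pv)$, then $\zeta\notin\WF_A(v)$.
\end{enumerate}
\end{lemma}

Part~(1) combines \cite[Theorem~1.1]{MST} with \cite[Theorem~8.5.5]{hormander}. Part~(2) is the microlocal Holmgren theorem together with Bony's invariance theorem \cite[Section~8.5]{hormander}, and part~(3) is \cite[Theorem~8.6.1]{hormander}. We also recall that the boundary value of a function holomorphic in a wedge has its analytic wave front set in the dual cone \cite[Section~9.3]{hormander}.

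\section{Tomography from a short arc}
\label{sec:short}

After rotating and enlarging $E$ we have $K=[-\kappa,\kappa]$ with $\pi/2<\kappa<\pi$. Define $\delta>0$ by $\cos\kappa=-4\delta$. We will show that, up to finitely many linear conditions, the data of any smooth function supported in $\Re z>-4\delta$ can be reproduced by one supported in $\Re z\geq-3\delta$.

Let $\Y$ be the Fr\'echet space of smooth, antiperiodic, antisymmetric functions that vanish on $E\times E$. We call $F\in\Y$ \emph{null} if $\sum_{j<N}F(\theta_j,\theta_{j+1})=0$ for every broken ray. For smooth antiperiodic functions we write $G\equiv G'$ if $(G-G')^a$ is null. Then
\begin{equation}
\label{eq:moves}
G\equiv-G\circ\tau,\qquad\text{and}\qquad G\equiv-G\circ\sigma\quad\text{if $G=0$ for $y\in E$.}
\end{equation}
The first relation is trivial. For the second, $U=G+G\circ\sigma$ has a common value $u_j$ at the two points $(\theta_{j\pm1},\theta_j)$. Hence $U^a(\theta_j,\theta_{j+1})=u_{j+1}-u_j$, and the sum over a broken ray is $u_N-u_0=0$.

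\subsection{Moving the data}

We first move the data away from the ends of the mirror. Near glancing this takes arbitrarily many reflections.

\begin{lemma}
\label{lma:move}
For every small $\eps>0$ there is a continuous linear map $F\mapsto G$ from $\Y$ to smooth antiperiodic functions supported in $\{\abs y\leq\pi/2+2\eps\}$ such that $F-G^a$ is null.
\end{lemma}

\begin{proof}
Restrict $F$ to $x\in\bar E$ and extend it antiperiodically in $x$ by Seeley's continuous linear extension operator~\cite{seeley}. The result $G_1$ vanishes for $y\in E$, and $F-G_1$ vanishes for $x\in E$. Thus $G_0=\frac12(G_1-(F-G_1)\circ\tau)$ vanishes for $y\in E$ and satisfies $G_0^a=F$.

For $w\in C_0^\infty(\R^2)$ put $\Delta w(\theta,\alpha)=w(\theta,\alpha)-w(\theta+\alpha,\alpha)$ and
\begin{equation}
[w](x,y)=\sum_{m,n\in\Z}(-1)^nw(y+2\pi m,x-y+2\pi n).
\end{equation}
Then $[\Delta w]=[w]-[w]\circ\sigma\circ\tau$. By~\eqref{eq:moves}, $[\Delta w]\equiv0$ if $w$ is supported in $\abs\theta\leq\kappa$. An even cutoff in $\alpha$ whose translates by $2\pi\Z$ sum to one gives
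\begin{equation}
G_0\equiv\tfrac12(G_0-G_0\circ\sigma)=[g],
\end{equation}
where $g$ is odd in $\alpha$ and supported in $\abs\theta\leq\kappa$, $\abs\alpha\leq\pi+\eps$.

Let $\tilde g(\lambda,\alpha)=\int g(\theta,\alpha)e^{\lambda\theta}\der\theta$ and
\begin{equation}
w_\pm(\theta,\alpha)=\frac1{2\pi i}\int_{\Re\lambda=\pm1}\frac{\tilde g(\lambda,\alpha)}{1-e^{-\lambda\alpha}}\,e^{-\lambda\theta}\der\lambda.
\end{equation}
The function $\tilde g/\alpha$ is smooth because $g$ is odd, and it decays rapidly in $\lambda$ with all derivatives. The function $(1-e^{-\lambda\alpha})/\alpha$ is smooth and bounded away from zero for $\Re\lambda=\pm1$ and $\abs\alpha\leq2\pi$, and its derivatives grow polynomially. So $w_\pm$ are smooth, also at $\alpha=0$, and they depend continuously on $g$. They solve $\Delta w_\pm=g$. Moving the contour to $\Re\lambda=\pm\infty$ shows that $w_\pm=0$ for $\pm\theta\geq\kappa$.

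Take a smooth $\psi$ equal to $0$ on $(-\infty,-\eps]$ and $1$ on $[\eps,\infty)$, and set
\begin{equation}
w=\psi(\theta-\alpha/2)w_++\big(1-\psi(\theta-\alpha/2)\big)w_-.
\end{equation}
If $\pi/2+2\eps<\kappa$, then $w$ is supported in $\abs\theta\leq\kappa$. Moreover $\Delta w=g$ for $\abs\theta\geq\abs\alpha/2+\eps$. Hence $G=[g-\Delta w]$ has the required properties.
\end{proof}

\subsection{A parametrix}

The next lemma says that the half circle $\cos y\geq0$ focuses every covector into the closed half disk.

\begin{lemma}
\label{lma:focus}
Any nonzero covector $(x,y;p,q)$ with $\cos y\geq0$ can be mapped by a finite composition of $\tau$ and $\sigma$, with $\sigma$ applied only at points where $\cos y\geq0$, to a covector with $\cos y\geq0$ of one of the following types:
\begin{enumerate}
\item $pq<0$ and the focus has nonnegative real part;
\item $p=0$.
\end{enumerate}
\end{lemma}

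\begin{proof}
Write the covector as $\xi_0$ in~\eqref{eq:xi}, with $y=\theta_0$ and $x=\theta_1=\theta_0+\alpha$. We may assume $w_0=p>0$. Put $c_j=\cos\theta_j$ and $e_j=w_jc_{j+1}+w_{j+1}c_j$. If $w_jw_{j+1}>0$, the focus of $\xi_j$ has real part $e_j/(w_j+w_{j+1})$. We have
\begin{equation}
\label{eq:e}
e_{j-1}+e_j=2(1+\cos\alpha)c_jw_j.
\end{equation}
In particular $e_{-1}+e_0\geq0$. Applying $\sigma$ reverses the indexing, up to the sign of the covector, so we may assume $e_0\geq0$.

If $w_1>0$, then $\xi_0$ is of type~(1). Otherwise $w_0c_1=e_0-w_1c_0\geq0$, so $c_1\geq0$. If $w_1=0$, applying $\tau$ gives type~(2). If $w_1<0$, then $w_2<0$, and $e_1\leq0$ by~\eqref{eq:e}. Applying $\tau$ and then $\sigma$ gives $\xi_1$, which is of type~(1).
\end{proof}

\begin{lemma}
\label{lma:parametrix}
There are linear maps $Q:\Y\to C^\infty(\bar D)$ and $S:\Y\to\Y$ such that $QF$ is supported in $\Re z\geq-3\delta$, the function $F-\radon QF-SF$ is null, and $\aabs{SF}_{C^m}\leq C_m\aabs F_{C^{m_0}}$ for a fixed $m_0$ and all $m$.
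\end{lemma}

\begin{proof}
Choose finitely many operators $A_i=\chi_i(x,y)\psi_i(D_x,D_y)$, with $\chi_i$ smooth and periodic and $\psi_i$ smooth away from zero and homogeneous of degree zero, such that $\sum_iA_iG=G$ for all $G$ supported in some neighborhood of $\{\cos y\geq0\}$. By compactness we can take their microsupports so small that a single composition from lemma~\ref{lma:focus} serves for each of them, with $\sigma$ applied only to functions supported in $\{\cos y>-\delta/2\}$.

By~\eqref{eq:moves} we then have $A_iG\equiv H_i$, where $H_i$ is, up to sign, $A_iG$ composed with a fixed linear map. If the microsupports are small enough, then for every $G\in L^2$ the function $H_i$ is supported in $\{\cos y>-\delta/2\}$, and one of the following holds on $\WF(H_i)$:
\begin{enumerate}
\item $pq<0$ and the focus has real part greater than $-\delta$;
\item $\abs p<\delta\abs q/4$ and $q$ has a fixed sign.
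\end{enumerate}

In case~(2) we modify $H_i$. Say $q>0$; the other sign is symmetric. Let $P_\pm$ be the projections to $\pm p>0$, which preserve supports in $y$. Replace $H_i$ by the equivalent function $P_-H_i-(P_+H_i)\circ\sigma$. It has only frequencies with $p<0$, and its Fourier coefficients decay rapidly outside the cone $\abs p\leq\delta q/4$. In that cone the focus is within $\delta/2$ of $e^{iy}$.

Let $AG=\sum_iH_i$. The operator $A$ is continuous on $L^2$ and on $C^\infty$. For every $G\in L^2$ the function $AG$ is supported in $\{\cos y\geq-\delta\}$, the function $(1-\Pi)AG$ is smooth, and all covectors in $\WF(AG)$ have their foci in $\Re z\geq-\delta$.

Let $Z=\{z\in\bar D:\Re z\leq-2\delta\}$. Suppose $z\in Z$, $\cos y\geq-\delta$, and $\Psi_z(x,y)=0$. Then $z\neq e^{iy}$, so $\sin\beta\neq0$. Thus $\der_{x,y}\Psi_z$ is nonzero and has focus $z$, and no multiple of it lies in $\WF(AG)$. The wave front set of the kernel in~\eqref{eq:inv} is conormal to $\{\Psi=0\}$. By \cite[Theorem~8.2.13]{hormander}, formula~\eqref{eq:inv} applied to $AG$ therefore defines a smooth function in a neighborhood of $Z$ in $\C$. Since $\der_z\Psi\neq0$, this function depends continuously on $G\in L^2$ as a distribution.

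Take a smooth $\chi$ equal to $1$ for $\Re z\geq-2\delta$ and $0$ for $\Re z\leq-3\delta$. By the closed graph theorem, $(1-\chi)\inv A$ and $(1-\Pi)A$ are bounded from $L^2$ to every $C^m$.

Given $F\in\Y$, take $G$ from lemma~\ref{lma:move}, with $\eps$ fixed so small that $\sum_iA_iG=G$. Then $F-(AG)^a$ is null. Put $QF=\chi\inv AG$ and
\begin{equation}
SF=(AG)^a-\radon QF=\big((1-\Pi)AG\big)^a+\radon\big((1-\chi)\inv AG\big).
\end{equation}
The first expression shows that $SF\in\Y$. The second, which follows from lemma~\ref{lma:range}, gives $\aabs{SF}_{C^m}\leq C_m\aabs G_{L^2}\leq C_m'\aabs F_{C^{m_0}}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:short}]
Let $\Y_0$ be the closure of $\Y$ in $C^{m_0}$. The map $S$ extends to a compact operator on $\Y_0$ with values in $\Y$. So $1-S$ has a range of finite codimension in $\Y_0$, and $(1-S)F\in\Y$ implies $F\in\Y$.

Let $O=\{z\in D:-4\delta<\Re z<-3\delta\}$. For $f_0\in C_0^\infty(O)$ we have $\radon f_0\in\Y$. For $f_0$ in a subspace of finite codimension there is $F\in\Y$ with $\radon f_0=F-SF$. Put $f=f_0-QF$. Then $\radon f$ is null, so the broken ray transform of $f$ vanishes. Since $f=f_0$ on $O$, these functions span an infinite dimensional space.
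\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:qa}]
Take a nonzero $f$ from theorem~\ref{thm:short} for an open arc containing $\bar E$. By the Denjoy--Carleman theorem \cite[Section~1.3]{hormander} there is a compactly supported mollifier $\eta$ with $|\eta^{(j)}|\leq C^{j+1}M_j$. Convolve $f$ in the angular variable with a sufficiently narrow rescaling of $\eta$, as in~\cite{disk}. The result is nonzero and satisfies the derivative bounds. It is an average of small rotations of $f$, so its transform for $E$ vanishes.
\end{proof}

\section{Tomography from a large set}
\label{sec:long}

The assumption of theorem~\ref{thm:long} means that the open symmetric set
\begin{equation}
J=\{\alpha\in\R:K\cap(K+\alpha)=\emptyset\}
\end{equation}
is nonempty. By shrinking $E$ we may assume that $K$ is a nonempty finite union of closed arcs, with $J$ still nonempty.

\begin{lemma}
\label{lma:residue}
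Let $W\in L^2$ be antiperiodic and supported in $y\in K$, and suppose that $\hat W(p,q)=\hat W(q,p)$ for $p,q>0$. For $k\in\Z$ the function
\begin{equation}
U_k(\alpha)=\sum_{p>0}\hat W(p,k-p)e^{ip\alpha},\qquad\Im\alpha>0,
\end{equation}
continues analytically across $J$. On $J$, the function $U_k(\alpha)+e^{ik\alpha}U_k(-\alpha)$ is a linear combination of the $e^{ip\alpha}$ with $p\in\Z+\frac12$ between $0$ and $k$.
\end{lemma}

\begin{proof}
Write $W(x,y)=\sum_pW_p(y)e^{ipx}$ and $\Omega=\hat\C\setminus K$. The function
\begin{equation}
M(z,w)=\sum_{p>0}\frac{z^{p-1/2}}{2\pi}\int_K\frac{W_p(\theta)e^{i\theta/2}}{e^{i\theta}-w}\,\der\theta
\end{equation}
is holomorphic on $D\times\Omega$. On $D\times D$ it equals $\sum_{p,q>0}\hat W(p,q)z^{p-1/2}w^{q-1/2}$, which is symmetric. Hence it also extends to $\Omega\times D$. By lemma~\ref{lma:cross} it extends to a symmetric holomorphic function on $\{h(z)+h(w)<1\}$, where $h=h_{D,\Omega}$. Here $h=0$ on $D\cup E$, and outside $\bar D$ the function $h$ is the harmonic measure of $K$. The set $\{h<1-h(\infty)\}$ is connected by the minimum principle, so the identity $M(z,\infty)=0$ persists after the extension.

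Let $\alpha_0\in J$ and $\zeta_0=e^{i\alpha_0}$. The sets $K$ and $\zeta_0^{-1}K$ are disjoint. For $\abs w>1$ the sum $h(\zeta_0w)+h(w)$ is the harmonic measure of their union, which is less than one. Thus $M(\zeta_0w,w)$ is holomorphic on $\hat\C\setminus(K\cup\zeta_0^{-1}K)$.

Let $\Gamma$ be the boundary of a small neighborhood of $K$. The integral
\begin{equation}
\label{eq:contour}
\frac1{2\pi i}\oint_\Gamma M(e^{i\alpha}w,w)w^{-k}\der w
\end{equation}
is holomorphic for $\alpha$ near $\alpha_0$. Suppose also $\Im\alpha>0$. The subharmonic function $h(e^{i\alpha}w)+h(w)$ is less than one on $\Gamma$ and near $K$, and so also in between. We may therefore shrink $\Gamma$ until $|e^{i\alpha}w|<1$ on and inside it. Cauchy's formula then shows that~\eqref{eq:contour} equals $-e^{-i\alpha/2}U_k(\alpha)$. This gives the continuation.

For $\alpha\in J$, the substitution $z=e^{i\alpha}w$ and the symmetry of $M$ show that the corresponding integral around $e^{-i\alpha}K$ is $-e^{-i\alpha/2}e^{ik\alpha}U_k(-\alpha)$. The two integrals add up to the coefficient of $w^{k-1}$ in the expansion of $M(e^{i\alpha}w,w)$ at infinity, minus the same coefficient at zero. Both coefficients are combinations of $e^{ia\alpha}$, coming from monomials $z^aw^b$ with $a+b=k-1$. At zero $a,b\geq0$, and at infinity $a,b\leq-1$. In either case $a+\frac12$ lies between $0$ and $k$.
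\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:long}]
The function $F=\radon f$ vanishes on $E\times E$. Hence $F=W^a$ for
\begin{equation}
W(x,y)=1_K(y)\big(1-\tfrac121_K(x)\big)F(x,y).
\end{equation}
By lemma~\ref{lma:range}, $\hat W(p,q)=\hat W(q,p)$ when $pq>0$. Fix $k\geq0$. Then
\begin{equation}
\label{eq:Wk}
\frac1{2\pi}\int_0^{2\pi}W(\theta+\alpha,\theta)e^{-ik\theta}\der\theta=U(\alpha)+V(-\alpha),
\end{equation}
where $U=U_k$ and $V(\alpha)=\sum_{p>0}\hat W(-p,k+p)e^{ip\alpha}$. Apply lemma~\ref{lma:residue} to $W$ with index $k$ and to $W(-x,-y)$ with index $-k$. On $J$ we get
\begin{equation}
U(\alpha)+e^{ik\alpha}U(-\alpha)=P_1(\alpha),\qquad
V(\alpha)+e^{-ik\alpha}V(-\alpha)=P_2(\alpha),
\end{equation}
where $P_1$ has frequencies in $(0,k)$ and $P_2$ in $(-k,0)$.

If $\alpha\in J$ and $\theta\in K$, then $\theta-\alpha,\theta,\theta+\alpha$ are the vertices of a broken ray. So $W(\theta+\alpha,\theta)=W(\theta-\alpha,\theta)$ almost everywhere, and~\eqref{eq:Wk} is even on $J$. Eliminating $U(-\alpha)$ and $V(-\alpha)$ from this condition gives
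\begin{equation}
(1+e^{-ik\alpha})\big(U(\alpha)-e^{ik\alpha}V(\alpha)\big)=e^{-ik\alpha}P_1(\alpha)-e^{ik\alpha}P_2(\alpha).
\end{equation}
By analytic continuation this holds in the upper half plane.

The right side has no frequencies above $k$. For $p>k$ the coefficient of $e^{ip\alpha}$ in $U-e^{ik\alpha}V$ is $c_p=\hat F(p,k-p)$. Thus $c_p+c_{p+k}=0$ for all $p>k$. Since $c_p\to0$, all these coefficients vanish. So $\hat F(p,q)=0$ when $p>0>q$ and $p+q\geq0$. As $F$ is real and antisymmetric, $\Pi F=0$. Lemma~\ref{lma:range} now gives $f=0$.
\end{proof}

\section{Tomography from a half circle}
\label{sec:half}

Let $E=(-\pi,0)$, and let $f\in C^\infty(\bar D)$ have vanishing broken ray transform. The support theorem gives $f=0$ for $\Im z\leq0$, as in \cite[Proposition~5]{disk}. By smoothness,
\begin{equation}
\label{eq:flat}
\abs{f(z)}\leq C_N\abs{\Im z}^N\quad\text{for all }N.
\end{equation}
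The reflection $z\mapsto-\bar z$ preserves $E$, so we may assume $f(-\bar z)=\eps f(z)$ with $\eps=\pm1$. The main task is to show that $f$ vanishes near the origin.

\subsection{Rays near the diameter}

For small $\psi$ and $t$, let $\Phi(\psi,t)$ be the integral of $f$ over the line $\Im(ze^{-i\psi})=\sin t$. This line meets the circle at $e^{ia}$ and $-e^{-ib}$, where
\begin{equation}
a=t+\psi,\qquad b=t-\psi.
\end{equation}
These points lie in $K$ when $a\geq0$ and $b\geq0$, respectively. A reflection at either endpoint changes the sign of $t$. For $t\neq0$, a chord with both ends in $K$ has $t>0$, so two such chords are never consecutive.

Let $u(a,t)$ be the integral of $f$ over the trajectory that leaves $e^{ia}$ along this line and stops at its next vertex in $E$. It has at most three segments. The vanishing of the transform gives, for $t\neq0$,
\begin{equation}
\label{eq:u}
u=0\text{ for }a<0,\qquad u(a,-t)=-u(a,t),\qquad\Phi(\psi,t)=u(a,t)+\eps u(b,t).
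\end{equation}
By~\eqref{eq:flat}, $u=O((\abs a+\abs t)^N)$ for all $N$. We set $u=0$ outside a small square centered at the origin. The last identity in~\eqref{eq:u} then still holds near the origin.

For $\Im\eta\geq1$ put $\ell=a+\eta t$ and define, with the principal branch,
\begin{equation}
g(s,\eta)=\iint u(a,t)\,\ell^{-s}\,\der a\,\der t.
\end{equation}
We have
\begin{equation}
\label{eq:ell}
\abs\psi+\abs t\leq C\abs\eta\abs\ell.
\end{equation}
Hence $g$ is entire in $s$, and for fixed $s$ it grows at most polynomially in $\eta$.

\begin{lemma}
\label{lma:shift}
For $\Re s\geq0$ and $\Im\eta\geq1$,
\begin{equation}
\abs{g(s,\eta)-\eps e^{-i\pi s}g(s,\eta+2)}\leq C(C\abs\eta)^{4\abs s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\ell=\psi+(\eta+1)t=-(b-(\eta+2)t)$. The branch of $\ell^{-s}$ extends continuously from $\{a\geq0\}$ to $\Sigma=(\{a\geq0\}\cup\{b\geq0\})\setminus\{0\}$. On $\{b\geq0\}$ it equals $e^{-i\pi s}(b-(\eta+2)t)^{-s}$, with the principal branch on the right. Since $u$ is odd in $t$, the quantity to be estimated is
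\begin{equation}
\iint_\Sigma\big(u(a,t)+\eps u(b,t)\big)\ell^{-s}\,\der\psi\,\der t.
\end{equation}

Let $\varrho=c/\abs\eta$ with a small constant $c$. Outside the box $\abs\psi\leq\varrho$, $\abs t\leq2\varrho$ we have $\abs\ell^{-1}\leq C\abs\eta^2$ by~\eqref{eq:ell}, which suffices for that part. Write $z=z_1+iz_2$ and $t_z(\psi)=\arcsin(z_2\cos\psi-z_1\sin\psi)$. By~\eqref{eq:u} and Fubini's theorem, the integral over the box is
\begin{equation}
\int_{z_2>0}f(z)\int\frac{L_z(\psi)^{-s}}{\cos t_z(\psi)}\,\der\psi\,\der z_1\der z_2,\qquad L_z(\psi)=\psi+(\eta+1)t_z(\psi).
\end{equation}
The inner integral is over those $\abs\psi\leq\varrho$ for which $\abs{t_z(\psi)}\leq2\varrho$. If $z_2\geq\varrho^3$, then $\abs\psi+\abs{t_z}\geq\varrho^3/2$. Thus $\abs{L_z}^{-1}\leq C\abs\eta^4$, which again suffices.

Let $0<z_2<\varrho^3$. Then $t_z(\psi)=-z_1\psi+O(\varrho^3)$ in the complex disk $\abs\psi\leq\varrho$, and the inner integral is over all of $[-\varrho,\varrho]$. Every chord through $z$ has an endpoint in $K$, so the branch of $L_z^{-s}$ is continuous on this interval. Since $z_1$ is real,
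\begin{equation}
\abs{1-(\eta+1)z_1}\geq\frac{\Im\eta}{\abs{\eta+1}}\geq\frac1{2\abs\eta}.
\end{equation}
Hence on $\abs\psi=\varrho$ we have $L_z(\psi)=(1-(\eta+1)z_1)\psi\,(1+O(c^2))$. By Rouch\'e's theorem $L_z$ has exactly one zero in the disk. It is not real, because $z_2\neq0$. Deform the interval to the semicircle on the side without the zero. There $\abs{L_z}^{-1}\leq C\abs\eta^2$ and $\abs{\arg L_z}\leq4\pi$, which gives the claim.
\end{proof}

\begin{lemma}
\label{lma:type}
For $\Re s\geq0$ and $\abs{\eta-2i}<1$ we have $\abs{g(s,\eta)}\leq C^{1+\abs s}$.
\end{lemma}

\begin{proof}
Iterate lemma~\ref{lma:shift} along $\eta+2j$ if $\Im s<0$ and along $\eta-2j$ if $\Im s>0$. The remainder tends to zero, since $g$ grows polynomially in $\eta$. For $\abs s\geq1$ we obtain
\begin{equation}
\abs{g(s,\eta)}\leq C\sum_{j\geq1}e^{-\pi(j-1)\abs{\Im s}}(Cj)^{4\abs s}\leq\left(\frac{C\abs s}{\abs{\Im s}}\right)^{6\abs s}.
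\end{equation}
This proves the claim for $\abs{\arg s}\geq\pi/4$. If $\abs{\arg s_0}\leq\pi/4$ and $\abs{s_0}\geq2$, apply the mean value inequality to $\log\abs g$ on the circle $\abs{s-s_0}=\abs{s_0}/2$. The mean of $\log(\abs s/\abs{\Im s})$ on such circles is uniformly bounded, so $\log\abs{g(s_0,\eta)}\leq C\abs{s_0}$. For bounded $s$ the claim is clear.
\end{proof}

\begin{lemma}
\label{lma:origin}
The function $f$ vanishes near the origin.
\end{lemma}

\begin{proof}
Let $\mu=1/\eta$ range over the open set $A=\{1/\eta:\abs{\eta-2i}<1\}$ in the lower half plane. On the support of $u$ we have $\Re(i(t+\mu a))\geq0$. Put
\begin{equation}
G(s,\mu)=\iint u\,\big(i(t+\mu a)\big)^{-s}\der a\,\der t=(i\mu)^{-s}g(s,\eta).
\end{equation}
By lemma~\ref{lma:type} this has exponential type in $\Re s\geq0$. On the imaginary axis it is $O(e^{\pi\abs s/2})$. The Phragm\'en--Lindel\"of principle in the two quadrants gives $\abs G\leq CR^{\Re s}e^{\pi\abs{\Im s}/2}$ for some $R$, uniformly for $\mu\in A$.

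The function
\begin{equation}
\Lambda(v,\mu)=\iint\frac{u(a,t)}{t+\mu a-v}\,\der a\,\der t
\end{equation}
is holomorphic for $\Im v>0>\Im\mu$. For $\mu\in A$ and $0<w<1/R$, the Mellin--Barnes formula gives
\begin{equation}
\Lambda(iw,\mu)=\frac12\int_{\Re s=1/2}\frac{w^{s-1}G(s,\mu)}{\sin\pi s}\,\der s=i\sum_{n\geq1}(-w)^{n-1}G(n,\mu).
\end{equation}
Here the bound on $G$ allows us to move the contour to $\Re s=+\infty$. So for $\mu\in A$ the function $\Lambda$ extends holomorphically to $\abs v<1/R$.

Apply lemma~\ref{lma:cross} with $A_1=\{\Im v>0\}$, $\Omega_1=A_1\cup\{\abs v<1/R\}$, $A_2=A$, and $\Omega_2=\{\Im\mu<0\}$. Near zero, $h_{A_1,\Omega_1}(v)\leq C\max(-\Im v,0)$, while $1-h_{A_2,\Omega_2}(\mu)\geq c\abs{\Im\mu}$ by Hopf's lemma. Hence, for some $c'>0$, the function $\Lambda$ is holomorphic near the origin in the wedge
\begin{equation}
\Im\mu<0,\qquad\Im v>c'\Im\mu.
\end{equation}
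Since $\Im v$ takes both signs in this wedge, its dual cone does not contain $\pm\der v$.

The imaginary part of the boundary value of $\Lambda$ is $\pi\int u(a,v-\mu a)\der a$. Up to a nonvanishing analytic factor this is the X-ray transform of $u$, and $v=0$ is the pencil of lines through the origin. By lemma~\ref{lma:micro}(1), $(0,\pm\der t)\notin\WF_A(u)$. By~\eqref{eq:u} the same holds for $\Phi$. A second use of lemma~\ref{lma:micro}(1) gives $(0,\pm\der z_2)\notin\WF_A(f)$. As $f=0$ for $z_2<0$, lemma~\ref{lma:micro}(2) finishes the proof.
\end{proof}

\subsection{Proof of theorem~\ref{thm:half}}

We conclude with a Fourier analysis of V-shaped paths with vertices on the circle; compare~\cite{MH}.

\begin{proof}[Proof of theorem~\ref{thm:half}]
By lemma~\ref{lma:origin}, $f=0$ for $\abs z\leq r_0$ with some $r_0>0$. For small $s>0$ consider the two chords from $e^{i\theta}$ at distance $s$ from the origin. Let $V(\theta,s)$ be the integral of $f$ over their halves adjacent to $e^{i\theta}$. In $\abs z\geq r_0$, the polar angle is within $C_0s$ of $\theta$ on these halves, and within $C_0s$ of $\theta+\pi$ on the other halves.

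If $C_0s<\theta<\pi-C_0s$, the two chords form a broken ray and $f$ vanishes on the far halves, so $V=0$. If $C_0s<-\theta<\pi-C_0s$, then $f$ vanishes on the near halves. For the remaining $\theta$ we use~\eqref{eq:flat}. Thus $V=O(s^N)$ for all $N$, uniformly in $\theta$.

Half of the $k$th Fourier coefficient of $V$ is
\begin{equation}
\label{eq:V}
\int_{r_0}^1\frac{\cos\big(k(\arccos s-\arccos\frac sr)\big)}{\sqrt{1-s^2/r^2}}f_k(r)\,\der r=T_{\abs k}(s)I(s)+\sqrt{1-s^2}\,P(s),
\end{equation}
where $P$ is a polynomial and
\begin{equation}
I(s)=\int_{r_0}^1\frac{T_{\abs k}(s/r)f_k(r)}{\sqrt{1-s^2/r^2}}\,\der r.
\end{equation}
The right side of~\eqref{eq:V} is holomorphic in $\C\setminus\{s\in\R:\abs s\geq r_0\}$ and vanishes to infinite order at zero. So it vanishes identically, and $I$ has no jump across $(r_0,1)$. This means that
\begin{equation}
\int_{r_0}^s\frac{T_{\abs k}(s/r)f_k(r)}{\sqrt{s^2/r^2-1}}\,\der r=0,\qquad r_0<s<1.
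\end{equation}
This is an equation of the form~\eqref{eq:abel}, so $f_k=0$ for every $k$.
\end{proof}

\section{Tomography in the ball}
\label{sec:ball}

Every radius of $B^n$ lies in a three dimensional subspace that meets $E$. It is therefore enough to prove theorem~\ref{thm:ball} for $n=3$, and we may shrink $E$ to a spherical cap. Let $f$ satisfy the hypothesis. Near a line that avoids the origin we can cut $f$ off near the origin, so lemma~\ref{lma:micro} applies.

\subsection{John's equation}

Let $e=(e_1,e_2,e_3)$ be a positive orthonormal frame, and let $\rho=\cot\beta$ with $0<\beta<\pi/2$. The pair $(e,\rho)$ describes the oriented chord from $e_1$ to $e_1\cos2\beta+e_2\sin2\beta$. The function
\begin{equation}
\Phi(e,\rho)=\int_\R f\big((1-s)e_1+s\rho e_2\big)\,\der s
\end{equation}
is $\sin\beta$ times the integral over this chord. The formula also makes sense for $\rho<0$.

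Let $X$, $V$, and $H$ be the vector fields on frames that rotate $e_1$ towards $e_2$, $e_2$ towards $e_3$, and $e_1$ towards $e_3$. They satisfy $[H,V]=X$ and commute with $R=\rho\partial_\rho$. The billiard map $\bil$ is the flow of $X$ for the time $2\beta$, and $\Phi\circ\bil^{-1}(e,\rho)=\Phi(e,-\rho)$.

In these coordinates John's equation~\cite{john} is
\begin{equation}
\label{eq:john}
(RH-XV)\Phi=\rho(R+1)V\Phi.
\end{equation}
To check it, let $f$ be smooth and let $I_j$ be the integral of $s^j\,e_3\cdot\nabla f$ along the line. Then $V\Phi=\rho I_1$ and $H\Phi=I_0-I_1$. Integration by parts in $s$ gives $XI_1=\partial_\rho(I_0-(1+\rho^2)I_1)$, which is~\eqref{eq:john}. For general $f$ the equation holds in the sense of distributions, by approximation. The function $\Phi\circ\bil^{-1}$ satisfies~\eqref{eq:john} with the opposite sign on the right.

\subsection{Analytic regularity}

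Let $\mathcal M$ be the set of $(e,\rho)$ such that the great circle in $e_3^\perp$ is covered by the rotations of $E\cap e_3^\perp$ through multiples of $2\beta$. By compactness finitely many rotations suffice, so $\mathcal M$ is open. It is invariant under the flow of $X$. On $\mathcal M$ define
\begin{equation}
\label{eq:sums}
u=\sum_{j=0}^{N-1}\Phi\circ\bil^j=-\sum_{j=1}^{N'}\Phi\circ\bil^{-j},
\end{equation}
where $N,N'\geq1$ are such that the vertices numbered $N$ and $-N'$ lie in $E$. By the hypothesis on $f$ the sums agree and do not depend on $N$ and $N'$, which can be kept locally constant. Thus $u$ is continuous, $u=0$ when $e_1\in E$, and $\Phi=u-u\circ\bil$.

\begin{lemma}
\label{lma:interior}
Let $\zeta\in\WF_A(\Phi)$ lie over $\mathcal M$ and satisfy $\zeta(X)\neq0$. If $\zeta$ is defined by $(x,\xi)$, then $\abs x=1$.
\end{lemma}

\begin{proof}
Suppose $r=\abs x<1$. Since $\zeta(X)=e_3\cdot(x\times\xi)$, the vectors $x$ and $\xi$ are not parallel. Turn the line slightly about $x$, keeping it normal to $\xi$. By lemma~\ref{lma:micro}(1) the new covector also satisfies the assumptions. The distance of the line from the origin is a nonconstant analytic function of the turning angle, and $\xi\cdot e_3=0$ only for isolated angles. We may therefore assume that $\xi\cdot e_3\neq0$ and that $\beta$ avoids a given countable set depending only on $r$.

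The two sums in~\eqref{eq:sums} agree, so the singularity at $\zeta$ must be cancelled by another term. That is, $(\bil^j)_*\zeta\in\WF_A(\Phi)$ for some $j\neq0$. Let $(x',\xi')$ define this covector. The value of $\zeta$ on the rotation with axis $\omega$ is $\omega\cdot(x\times\xi)$, and $\bil$ commutes with rotations. Hence $x'\times\xi'=x\times\xi$. Both $x$ and $x'$ are thus normal to the independent vectors $e_3$ and $x\times\xi$, so they are parallel.

Identify $e_3^\perp$ with $\C$ so that $x=\cos\beta+it\sin\beta$. Restricting the covectors to lines in this plane and using~\eqref{eq:tj} gives
\begin{equation}
x'=e^{2ij\beta}(\cos\beta+it'\sin\beta),\qquad(1-2jt)t'=t.
\end{equation}
The condition $\Im(x'\bar x)=0$, multiplied by $1-2jt$, becomes
\begin{equation}
\label{eq:parallel}
(r^2-2jt\cos^2\beta)\sin2j\beta+jt^2\sin2\beta\cos2j\beta=0.
\end{equation}
Here $\cos^2\beta=(r^2-t^2)/(1-t^2)$, so $\beta$ is a nonconstant even analytic function of $t\in(-r,r)$. The odd part in $t$ of the left side of~\eqref{eq:parallel} is $-2jt\cos^2\beta\sin2j\beta$, which is not identically zero. So only countably many $\beta$ satisfy~\eqref{eq:parallel} for some $j\neq0$. Avoiding them gives a contradiction.
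\end{proof}

Singularities on the mirror are shared by two adjacent chords, and turning the line does not separate them. For these we use~\eqref{eq:john}.

\begin{lemma}
\label{lma:ode}
We have $R(R+1)u=0$ on $\mathcal M$. If $f$ vanishes near $\partial B^3$, then $u=0$ on $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a covector over $\mathcal M$ with $\zeta(X)\neq0$. Restrict it to lines in $e_3^\perp$ and let $(w_j)$ be as in~\eqref{eq:xi}. Since $w_j-w_{j+1}=\zeta(X)$, at most one $w_j$ vanishes. By lemma~\ref{lma:interior} and~\eqref{eq:tj}, $\Phi\circ\bil^j$ is microlocally analytic at $\zeta$ unless $w_jw_{j+1}=0$.

If $w_0\neq0$, then all terms in one of the two sums in~\eqref{eq:sums} are analytic at $\zeta$, and so is $u$. If $f$ vanishes near the boundary, this holds also when $w_0=0$.

In general, let $w_0=0$ and write $\simeq$ for equality modulo distributions analytic at $\zeta$. Then $u\simeq\Phi$ and $u\simeq-\Phi\circ\bil^{-1}$. So $u$ satisfies~\eqref{eq:john} microlocally with both signs:
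\begin{equation}
(R+1)Vu\simeq0,\qquad RHu\simeq XVu.
\end{equation}
For $v=R(R+1)u$ this gives $Vv\simeq0$ and $Hv\simeq X(R+1)Vu\simeq0$. Hence $Xv=[H,V]v\simeq0$, and $v\simeq0$ by lemma~\ref{lma:micro}(3).

We have shown that $\WF_A(v)$ annihilates $X$. Every orbit of $X$ in $\mathcal M$ meets the open set $\{e_1\in E\}$, where $v=0$. By lemma~\ref{lma:micro}(2), $v=0$. When $f$ vanishes near the boundary, the same argument applies to $u$ itself.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ball}]
There is $\beta_0>0$ such that $(e,\rho)\in\mathcal M$ whenever $\beta<\beta_0$ and $e_3^\perp$ passes near the center of the cap $E$. There lemma~\ref{lma:ode} gives $u=u_0(e)+u_1(e)\tan\beta$ with continuous $u_0$ and $u_1$. Fix a plane through the origin and the center of the cap. Taking angular Fourier coefficients of $\Phi=u-u\circ\bil$ in this plane gives
\begin{equation}
\A_kf_k(\cos\beta)=\sin k\beta\left(\frac{a_k}{\sin\beta}+\frac{b_k}{\cos\beta}\right),\qquad0<\beta<\beta_0,
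\end{equation}
with constants $a_k$ and $b_k$. For $k=0$ the right side vanishes. For $k\neq0$, letting $\beta\to0$ shows that $a_k=0$, and the transform $\A_k$ of $r^{-2}$ is $2\sin k\beta/(k\cos\beta)$. So each $f_k$ is a multiple of $r^{-2}$ for $r>\cos\beta_0$. The planes considered cover the ball. Hence in the shell $\cos\beta_0<\abs x\leq1$ the function $f$ equals
\begin{equation}
\tilde f(x)=g(x/\abs x)\abs x^{-2},\qquad g=f|_{\partial B^3}.
\end{equation}

The integral of $\tilde f$ over a trajectory with vertices $\theta_0,\dots,\theta_N$ on a great circle is
\begin{equation}
\label{eq:homog}
\frac1{\cos\beta}\int_{\theta_0}^{\theta_N}g(\theta)\,\der\theta.
\end{equation}
Short chords show that $g=0$ on $E$. Regular polygons in the shell show that $g$ has zero mean on every great circle that meets $E$. Such a circle meets the cap in a connected set, so~\eqref{eq:homog} vanishes for every broken ray avoiding the origin.

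Thus $f-\tilde f$ satisfies the hypothesis of the theorem and vanishes near the boundary. By lemma~\ref{lma:ode} its line integrals vanish on $\mathcal M$. If $e_3^\perp$ meets $E$, then $(e,\rho)\in\mathcal M$ whenever $\beta/\pi$ is irrational. By continuity, $f-\tilde f$ integrates to zero over all lines in such a plane that avoid the origin. The support theorem gives $f=\tilde f$ on these planes, and therefore everywhere. If $f$ is bounded near the origin, this forces $g=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ}
J.~Boman and E.~T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem{cormack}
A.~M. Cormack, \emph{Representation of a function by its line integrals, with some radiological applications, I and II}, J. Appl. Phys. \textbf{34} (1963), 2722--2727, and \textbf{35} (1964), 2908--2913.

\bibitem{dHI}
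M.~V. de~Hoop and J.~Ilmavirta, \emph{Abel transforms with low regularity with applications to X-ray tomography on spherically symmetric manifolds}, Inverse Problems \textbf{33} (2017), 124003.

\bibitem{eskin}
G.~Eskin, \emph{Inverse boundary value problems in domains with several obstacles}, Inverse Problems \textbf{20} (2004), 1497--1516.

\bibitem{helgason}
S.~Helgason, \emph{The Radon transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{hubenthal}
M.~Hubenthal, \emph{The broken ray transform in $n$ dimensions with flat reflecting boundary}, Inverse Probl. Imaging \textbf{9} (2015), 143--161.

\bibitem{disk}
J.~Ilmavirta, \emph{Broken ray tomography in the disk}, Inverse Problems \textbf{29} (2013), 035008; arXiv:1210.4354.

\bibitem{boundary}
J.~Ilmavirta, \emph{Boundary reconstruction for the broken ray transform}, Ann. Acad. Sci. Fenn. Math. \textbf{39} (2014), 485--502.

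\bibitem{reflection}
J.~Ilmavirta, \emph{A reflection approach to the broken ray transform}, Math. Scand. \textbf{117} (2015), 231--257.

\bibitem{IS}
J.~Ilmavirta and M.~Salo, \emph{Broken ray transform on a Riemann surface with a convex obstacle}, Comm. Anal. Geom. \textbf{24} (2016), 379--408.

\bibitem{JP}
M.~Jarnicki and P.~Pflug, \emph{Separately analytic functions}, European Mathematical Society, 2011.

\bibitem{survey}
S.~R. Jathar and J.~Railo, \emph{Survey on broken ray transforms}, arXiv:2410.04908.

\bibitem{john}
F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. \textbf{4} (1938), 300--322.

\bibitem{KS}
C.~Kenig and M.~Salo, \emph{The Calder\'on problem with partial data on manifolds and applications}, Anal. PDE \textbf{6} (2013), 2003--2048.

\bibitem{MST}
M.~Mazzucchelli, M.~Salo, and L.~Tzou, \emph{A general support theorem for analytic double fibration transforms}, arXiv:2306.05906.

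\bibitem{MSU}
F.~Monard, P.~Stefanov, and G.~Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

\bibitem{MH}
S.~Moon and M.~Haltmeier, \emph{Analytic inversion of a conical Radon transform arising in application of Compton cameras on the cylinder}, SIAM J. Imaging Sci. \textbf{10} (2017), 535--557.

\bibitem{seeley}
R.~T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{zhang}
Y.~Zhang, \emph{Artifacts in the inversion of the broken ray transform in the plane}, Inverse Probl. Imaging \textbf{14} (2020), 1--26.

\end{thebibliography}

\end{document}
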